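\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{de}[lem]{Definition}
\newtheorem{claim}[lem]{Claim}
\newcommand{\uu}{\mathbf u}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title[Complexity and irrationality exponent two]{On the complexity of real numbers with irrationality exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud and Kim showed that if a real number has irrationality exponent $2$, then the factor complexity $\CC(n)$ of its expansion in an integer base exceeds $n$ by a linear amount. The optimal constants were left open. We prove that $\liminf \CC(n)/n\geq 5/4$ and that this value is attained in every base. Moreover, we show that the least possible value of $\limsup \CC(n)/n$ is either $(21+5\sqrt2)/17=1.6512\ldots$ or $5/3$. The previous lower bounds were $8/7$ and $4/3$. The new ones apply in particular to the digits of $\mathrm e$.
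\end{abstract}

\maketitle

\section{Introduction}

Very little is known about the digits of classical constants. Let $\CC(n)$ count the distinct blocks of length $n$ in the expansion of an irrational number in base $b$. The theorem of Morse and Hedlund~\cite{MoHe} gives $\CC(n)\geq n+1$. For algebraic numbers, Ferenczi and Mauduit~\cite{FeMa} proved that $\CC(n)-n\to\infty$, and Adamczewski and Bugeaud~\cite{AdBu} that $\CC(n)/n\to\infty$.

Adamczewski~\cite{Ad} obtained $\CC(n)-n\to\infty$ for every number with irrationality exponent $2$, and hence for $\mathrm e$. Under the same assumption, Bugeaud and Kim showed in~\cite{BuKi1} that the lower limit of $\CC(n)/n$ is at least $9/8$, and they raised this to $8/7$ in~\cite{BuKi3}. Bugeaud, Kaneko, and Kim~\cite{BuKaKi} followed the evolution of Rauzy graphs and proved that the upper limit is at least $4/3$. On the other hand, the number $\sum_{k\geq0}b^{-2^k}$ has bounded partial quotients~\cite{Sh}, and its two limits are $3/2$ and $5/3$. To our knowledge, these are the best bounds obtained so far.

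Our argument resembles the method by which Balkov\'a, Pelantov\'a, and Starosta~\cite{BaPeSt} treated the Brlek-Reutenauer conjecture. They use return words to find long repetitions, replace the given word by the periodic word which a repetition defines, and carry back what is known in the periodic case. Here the fact to be carried back is that an eventually periodic word represents a rational number with a small denominator. This use of repetitions is classical, see~\cite{FeMa,Ad}. Our gain comes from comparing several periodic words at once, all built from the two return words of one factor. Coding by return words is also a standard tool~\cite{Du}; for its use at low complexity, see~\cite{CrPa,KiKw}.

In this paper we will show that the optimal constant for the lower limit is $5/4$. For the upper limit we do not reach a complete answer, but we leave only two candidates, which differ by less than $0.016$. The last section describes what remains to be decided.

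\section{Preliminaries}

Let $\uu=u_0u_1u_2\ldots$ be an infinite word over a finite alphabet. We always assume that $\uu$ is {\em aperiodic}, i.e., not eventually periodic. A finite word {\em occurs at position $i$} if it is a prefix of $u_iu_{i+1}\ldots$; it is then a {\em factor} of $\uu$. A factor with infinitely many occurrences is {\em recurrent}. The number of factors of length $n$ is denoted by $\CC(n)$, and we put
$$s(n)=\CC(n+1)-\CC(n),\qquad \delta(n)=\CC(n+1)-n .$$

A {\em right extension} of a factor $w$ is a factor $wa$, where $a$ is a letter. If $w$ has at least two of them, it is {\em right special}. Suffixes of right special factors are right special. By aperiodicity, $s(n)\geq1$. Equality means that there is just one right special factor of length $n$ and that it has two right extensions.

If $i<j$ are consecutive occurrences of $w$, then $R=u_i\ldots u_{j-1}$ is a {\em return word} of $w$. Note that $w$ is a prefix of $Rw$.

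The {\em irrationality exponent} $\mu(\xi)$ of an irrational number $\xi$ is the supremum of all $\mu$ such that $|\xi-p/q|<q^{-\mu}$ for infinitely many fractions $p/q$. It is at least $2$. We fix an integer $b\geq2$, and $\uu$ is the expansion of $\xi$, so that $\xi=\lfloor\xi\rfloor+\sum_{i\geq0}u_ib^{-i-1}$. The following well-known statement is the only arithmetic needed for the lower bounds.

\begin{prop}\label{periodic}
For every $\kappa>\mu(\xi)-1$ there is $C\geq0$ such that $\ell\leq\kappa j+C$ whenever a factor of length $\ell$ occurs at two positions $i<j$.
\end{prop}

\begin{proof}
The word $u_0\ldots u_{i-1}(u_i\ldots u_{j-1})^\omega$ shares its first $j+\ell$ letters with $\uu$. It represents a fraction with denominator $q=b^i(b^{j-i}-1)<b^j$, so $|\xi-p/q|\leq b^{-j-\ell}$ for some $p$. But $|\xi-p/q|\geq cq^{-1-\kappa}$ with $c>0$ independent of $p$ and $q$.
\end{proof}

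\begin{de}
A {\em frame} is a recurrent factor $w$ with exactly two return words $X$ and $Y$, such that $X$ and $Y$ end with different letters and the prefix $w$ is followed by different letters in $Xw$ and $Yw$.
\end{de}

Cutting $\uu$ at the occurrences of $w$ gives
$$\uu=PX_1X_2X_3\ldots,\qquad X_i\in\{X,Y\},$$
and the sequence $(X_i)$ is aperiodic. We name the return words so that $P$ does not end with the last letter of $Y$. Let $H$ be the longest common suffix of $P$ and $X$. It is shorter than $X$, since $w$ first occurs at $|P|$. Throughout the paper we write
\begin{gather*}
n=|w|,\quad x=|X|,\quad y=|Y|,\quad h=|H|,\quad g=x-h,\\
t=|P|-h,\qquad f=x+y-n,\qquad d=t+f .
\end{gather*}
Both $XYw$ and $YXw$ begin with $w$ and $XY\neq YX$, hence $f>0$. The frame is of {\em type I} if the sequence $(X_i)$ begins with $Y^kX^lY$, and of {\em type II} if it begins with $X^kY$. Here $k,l\geq1$, and these symbols keep this meaning whenever frames are discussed.

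\begin{lem}\label{principal}
Let $s(m)=1$. Then there is a frame with $n\geq m$, $s(n)=1$, and $d=\delta(n)=\delta(m)$. Exactly $x+y$ factors of length $n+1$ are recurrent, and they include all those occurring at positions $\geq t$.
\end{lem}

\begin{proof}
Let $v$ be the right special factor of length $m$. It is recurrent by aperiodicity. The letter following an occurrence of $v$ determines $\uu$ up to the next occurrence. Thus $v$ has exactly two return words $R,R'$, and both appear infinitely often.

Neither of $Rv$, $R'v$ is a suffix of the other. Let $w$ be their longest common suffix and $n=|w|$. Every occurrence of $v$ except possibly the first extends to the left to $w$. A right special factor with length in $[m,n]$ ends with $v$ and occurs twice, so it is a suffix of $w$. Hence $s=1$ on $[m,n]$ and $\delta(n)=\delta(m)$. As before, $w$ has two return words, distinguished by the letter following $w$. They end differently, because two different letters precede $w$ infinitely often. So $w$ is a frame.

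To a position $j$ assign the word $S$ between $j$ and the first occurrence of $w$ at a position $>j$. The factor of length $n+1$ at $j$ is a prefix of $Sw$. Conversely, this factor determines $S$, since no factor of length $n$ other than $w$ is right special. The possible words $S$ are the $x+y$ nonempty suffixes of $X$ and $Y$, which appear infinitely often, and $t$ further suffixes of $P$, which appear only for $j<t$. Therefore $\CC(n+1)=t+x+y=n+d$.
\end{proof}

We call this frame the {\em principal frame} attached to $m$.

\section{The problem of minimal complexity}

The problem studied in~\cite{BuKi1,BuKi3,BuKaKi} amounts to finding the constants
$$c_-(b)=\inf_{\mu(\xi)=2}\ \liminf_{n\to\infty}\frac{\CC(n)}n,\qquad
c_+(b)=\inf_{\mu(\xi)=2}\ \limsup_{n\to\infty}\frac{\CC(n)}n .$$
The results recalled in the introduction read as follows.

\begin{thm}[\cite{BuKi3,BuKaKi,Sh}]\label{known}
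We have $\frac87\leq c_-(b)\leq\frac32$ and $\frac43\leq c_+(b)\leq\frac53$.
\end{thm}

The upper bounds come from $\sum_{j\geq0}b^{-2^j}$. Counting separately the factors with at most one and with at least two nonzero digits, one finds $\CC(n)=n+1+\min\{n-2^{j-1},2^j\}$ for $2\leq 2^j\leq n<2^{j+1}$. We will not use the lower bounds. Our first result is the following.

\begin{thm}\label{lower}
If $\mu=\mu(\xi)$ is finite, then
$$\liminf_{n\to\infty}\frac{\CC(n)}n\geq\frac1{\mu-1}+\frac1{\mu^2}\,.$$
In particular, $c_-(b)\geq 5/4$.
\end{thm}

The idea is that the first few terms of $(X_i)$ always contain repetitions. They are compatible with Proposition~\ref{periodic} only if both return words are short in comparison with $d$.

For $\mu\geq9/4$ the bound is less than $1$. We may thus fix $\kappa$ with $\mu-1<\kappa\leq5/4$ and the corresponding constant $C$. For a frame, put
$$D=\kappa(n+d)-n+C=\kappa(t+x+y)-n+C .$$

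\begin{claim}\label{ineq}
In a frame of type II,
$$h+\kappa y+(k-1)x\leq D,\qquad \kappa g\leq D+y .$$
In a frame of type I,
$$\kappa g+(k-1)y\leq D,\qquad h\leq D+\kappa(k-1)y,$$
and if moreover $k=1$, then
$$(l-1)x\leq D+\kappa h,\qquad h+y\leq D+\kappa(l-1)x .$$
\end{claim}

\begin{proof}
Let $0\leq i<j$. Suppose that $PX_1\ldots X_i$ and $PX_1\ldots X_j$ have a common suffix of length $\lambda$ and are followed by the same return words of total length $\rho$. These are in turn followed by $w$. So a factor of length $\lambda+\rho+n$ occurs at $t+h+|X_1\ldots X_j|-\lambda$ and at an earlier position. Proposition~\ref{periodic} gives
$$(1+\kappa)\lambda+\rho\leq D+\kappa\bigl(|X_1\ldots X_j|-g-y\bigr).$$
For type I, take $(i,j,\lambda,\rho)$ successively equal to
$$(0,1,0,(k-1)y),\quad(0,k+1,h,0),\quad(1,2,0,(l-1)x),\quad(1,l+2,h+y,0).$$
For type II, the choice $(0,1,h,(k-1)x)$ gives the first inequality. If $n>y$, the prefix of $w$ of length $n-y$ occurs at $|P|$ and $|P|+y$, because $w$ is a prefix of $Yw$. Thus in any case $n-y\leq\kappa(t+h+y)+C$, which is the second inequality.
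\end{proof}

\begin{claim}\label{short}
Every frame satisfies $x+y\leq(2+\kappa+1/\kappa)D$.
\end{claim}

\begin{proof}
For type II, we have $h+y\leq D$ and $g\leq2D$. For type I with $k\geq2$, we have $g+y\leq D$ and $h\leq(1+\kappa)D$.

Consider type I with $k=1$. Then $g\leq D/\kappa$ and $h\leq D$. If $l\leq2$, then
$$x+y=g+(h+y)\leq g+D+\kappa(g+h)\leq(2+\kappa+1/\kappa)D .$$
If $l\geq3$, then $x\leq(1+\kappa)D/2$ and $y\leq D+\kappa(D+\kappa h)-h\leq\kappa(1+\kappa)D$. This suffices, since $\kappa+1/2\leq1+1/\kappa$ for $\kappa\leq5/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $\theta=1/\kappa+1/(1+\kappa)^2-1$. Then $\theta<1$, and we may assume $\theta\geq0$. As $n<x+y$, Claim~\ref{short} yields $D\geq\kappa n/(1+\kappa)^2$, so $d\geq\theta n-C$ in every frame. If $s(m)=1$, Lemma~\ref{principal} gives $\delta(m)\geq\theta m-C$. If $s(m)\geq2$ and $m\geq1$, then $\delta(m)\geq\delta(m-1)+1$. By induction, $\delta(m)\geq\theta m-C$ for all $m$. It remains to let $\kappa$ tend to $\mu-1$.
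\end{proof}

\section{The constant $5/4$ is attained in every base}

In this section we complete the solution for the lower limit.

\begin{thm}\label{sharp}
For every $b\geq2$ there is $\xi$ with $\mu(\xi)=2$ and $\liminf\CC(n)/n=5/4$. Consequently, $c_-(b)=5/4$.
\end{thm}

Let us outline the construction. A word whose nonzero digits are at distances $2N$ or $2N+1$ has about $4N$ factors of length $4N$. The distances can be chosen so that the initial partial quotients have at most about $N$ digits. Placing $N$ random digits in front adds $N$ factors and, as we will see, makes these partial quotients small. We repeat this at infinitely many scales, with longer and longer blocks in the role of digits.

A {\em cell} is a triple $(P,A,B)$ of words of digits with $A\neq B$ and $|A|=|B|=\ell$. Its elements are the numbers in $[0,1]$ with an expansion in $P\{A,B\}^\omega$. A random element is obtained by choosing the blocks independently, each with probability $1/2$. We write $\beta=b^\ell$. Below, $p$ and $q\geq1$ are integers, not necessarily coprime.

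The first claim is a quantitative form of a theorem of Weiss~\cite{We}.

\begin{claim}\label{random}
For every $\varepsilon\in(0,1]$ there is $J_\varepsilon$ with the following property. If $|P|\geq J_\varepsilon\ell$, then with probability at least $1/2$ a random element $\xi$ of the cell satisfies $|\xi-p/q|\geq q^{-2-\varepsilon}$ for all $p$ and all $q\geq b^{|P|/2}$.
\end{claim}

\begin{proof}
Consider the range $Q\leq q<\beta Q$, where $Q=\beta^a$ and $a\geq|P|/(2\ell)$. We may assume $\varepsilon a\geq8$. Put
$$i=\lceil2a+4-|P|/\ell\rceil,\qquad i'=\lfloor(2+\varepsilon)a-|P|/\ell\rfloor .$$
The first $i$ blocks confine $\xi$ to an interval of length at most $\frac14(\beta Q)^{-2}$. Distinct rationals with denominators in our range differ by more than $(\beta Q)^{-2}$, so at most one of them is within $Q^{-2-\varepsilon}$ of this interval.

Different choices of the first $i'$ blocks give intervals of length at least $Q^{-2-\varepsilon}$ with disjoint interiors. At most four of them come within $Q^{-2-\varepsilon}$ of that rational. The probability of a failure in our range is thus at most $4\cdot2^{i-i'}\leq2^{8-\varepsilon a}$. The sum over $a=|P|/(2\ell)+j$, $j\geq0$, is at most $1/2$ if $J_\varepsilon$ is large.
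\end{proof}

The second claim uses Hankel determinants and Pad\'e approximants in the manner of~\cite{Bu}.

\begin{claim}\label{pade}
Given $\beta$ and $J$, there are $c>0$ and integers $e_0=0,e_1,\ldots,e_J$ with $e_j-e_{j-1}\in\{0,1\}$ such that, for every large integer $K$, the number $\eta=\sum_{j=0}^J\beta^{-e_j}K^{-2j-1}$ satisfies
$$q\,|q\eta-p|\geq c/K\qquad\text{for all $p$ and all }q\leq cK^{J+1}.$$
\end{claim}

\begin{proof}
Write $\eta=\sum_{m\geq1}a_mK^{-m}$ with $a_{2j+1}=\beta^{-e_j}$ for $j\leq J$ and $a_m=0$ otherwise. Let $\Delta_0=1$ and $\Delta_j=\det(a_{i+i'-1})_{1\leq i,i'\leq j}$. Then $\Delta_{j+1}-a_{2j+1}\Delta_j$ depends only on $a_1,\ldots,a_{2j}$. We have $\Delta_1=1$, and two values of $e_j$ are available for each $j\geq1$. So we can make $\Delta_1,\ldots,\Delta_{J+1}$ all nonzero.

For $0\leq j\leq J$, Cramer's rule gives rational polynomials $P_j,Q_j$, with $Q_j$ monic of degree $j$, such that
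$$Q_j(K)\eta-P_j(K)=(\Delta_{j+1}/\Delta_j)K^{-j-1}+O(K^{-j-2}).$$
Clearing the denominators of their coefficients, we obtain integers $p_j,q_j$ with $q_j\asymp K^j$ and $|q_j\eta-p_j|\asymp K^{-j-1}$. Choose $c_1\in(0,1]$, independent of $K$, with $c_1K^{j+1}|q_j\eta-p_j|\leq1/2$ for all $j$.

Let $c_1K^j\leq q\leq c_1K^{j+1}$. If $p/q\neq p_j/q_j$, then
$$1\leq|qp_j-pq_j|\leq q_j|q\eta-p|+1/2,$$
so $q|q\eta-p|\geq q/(2q_j)$. Otherwise, $q|q\eta-p|=q^2|q_j\eta-p_j|/q_j$. Both values are at least a constant multiple of $1/K$.
\end{proof}

\begin{claim}\label{smooth}
Fix $\beta$, $J$, and $\tau\in(0,1/4)$. Let $K=\beta^N$ and let $\eta$ be as in Claim~\ref{pade}. Choose $\alpha_1,\ldots,\alpha_N\in\{0,1\}$ uniformly at random and put $\zeta=\sum_{i=1}^N\alpha_i\beta^{-i}+\eta/K$. With probability tending to $1$ as $N\to\infty$,
$$|\zeta-p/q|\geq K^{-3\tau}q^{-2}\qquad\text{for all $p$ and all }q\leq K^{J+3/2}.$$
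\end{claim}

\begin{proof}
Let $L=\lfloor\tau N\rfloor$. Suppose that $(p,q)$ violates the inequality, and let $\nu$ be the largest integer with $\beta^\nu\mid q$. Assume first that $\nu\geq N-L$ and write $q=\beta^{N-L}q_1$. Since $K\zeta-\eta$ is an integer, there is an integer $p_1$ with
$$q_1|q_1\eta-p_1|=\beta^{2L-N}q|q\zeta-p|<K^{-1-\tau}.$$
As $q_1\leq K^{J+1/2+\tau}$, this contradicts Claim~\ref{pade} for large $N$. Hence $\nu<N-L$.

Choose a prime $\pi$ with $\operatorname{ord}_\pi q<(\nu+1)\operatorname{ord}_\pi\beta$, and the power $Q$ of $2$ with $Q\leq q<2Q$. There are $O(N^2)$ possible triples $(\nu,\pi,Q)$. Fix one of them, and fix all $\alpha_i$ except those with $\nu<i\leq\nu+L$.

Suppose that two choices of the remaining digits give numbers $\zeta\neq\zeta'$ with violations $(p,q)$ and $(p',q')$ belonging to this triple. Then
$$qq'\beta^L\bigl(p'/q'-p/q-(\zeta'-\zeta)\bigr)$$
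is an integer of absolute value less than $8K^{-2\tau}$, so it is zero. Therefore $\operatorname{ord}_\pi(\zeta'-\zeta)>-(\nu+1)\operatorname{ord}_\pi\beta$. However, $\operatorname{ord}_\pi(\zeta'-\zeta)=-i\operatorname{ord}_\pi\beta$, where $i>\nu$ is the last place at which the digits differ. This contradiction shows that each triple has probability at most $2^{-L}$, and $N^22^{-L}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We describe one step. Let $\varepsilon,\varepsilon'\in(0,1]$ and let $(P,A,B)$ be a cell with $|P|\geq J_\varepsilon\ell$. Fix an integer $J\geq3J_{\varepsilon'}$ and $\tau=\varepsilon/20$. Take $N$ large and $K=\beta^N$. By Claims~\ref{random} and~\ref{smooth}, some element $\xi_0$ of the cell satisfies the inequality of Claim~\ref{random} while the word $U$ formed by its first $N$ blocks satisfies that of Claim~\ref{smooth}. Here $A$ is read as $0$ and $B$ as $1$.

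Let $V$ consist of $(2J+1)N+e_J$ blocks, with $B$ exactly at the places $(2j+1)N+e_j$, $0\leq j\leq J$. The next cell is
$$P'=PUV,\qquad A'=A^{2N-1}BA^{2N}B,\qquad B'=A^{2N}BA^{2N-1}B .$$
It is contained in the previous one, and $|P'|\geq J_{\varepsilon'}|A'|$. Every element $\xi$ of it satisfies
\begin{equation}\label{range}
|\xi-p/q|\geq\tfrac12q^{-2-\varepsilon}\qquad\text{for }b^{|P|/2}\leq q\leq b^{|P'|/2}.
\end{equation}
Indeed, for $q\leq K^{1/4}$ this follows from $|\xi-\xi_0|\leq1/K$. For larger $q$, note that $q=O(K^{J+1})$ and $\xi=r_0+r_1\zeta+O(K^{-2J-4})$, where the rationals $r_0$ and $r_1\neq0$ depend only on $(P,A,B)$. Claim~\ref{smooth} gives $|\xi-p/q|\geq c'K^{-3\tau}q^{-2}\geq c'q^{-2-12\tau}$ with $c'>0$ independent of $N$. This implies~\eqref{range} for large $N$.

After $PU$, any $4N$ consecutive blocks contain $B$ among the first $2N+1$ places and contain it at most twice. They are determined by the place of the first $B$ and by the following distance, which is $2N$ or $2N+1$. Hence
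\begin{equation}\label{few}
\CC\bigl((4N-1)\ell\bigr)\leq|P|+N\ell+2(2N+1)\ell\leq\bigl(\tfrac54+\varepsilon\bigr)(4N-1)\ell
\end{equation}
for large $N$.

Start from $A=0$, $B=1$ and a long $P$, and repeat the step with $\varepsilon=1,\frac12,\frac13,\ldots$ The cells have a common element $\xi$. The ranges in~\eqref{range} cover all large $q$, so $\xi$ is irrational and $\mu(\xi)=2$. By~\eqref{few} and Theorem~\ref{lower}, the lower limit is $5/4$.
\end{proof}

\section{The upper limit is at least $(21+5\sqrt2)/17$}

In this section we will show that an upper limit below $5/3$ leaves essentially one possible expansion. Let $\varphi$ be the morphism $0\mapsto0110$, $1\mapsto011$, and let
$$\mathbf m=10\,\varphi(10)\,\varphi^2(10)\ldots$$

\begin{thm}\label{upper}
Let $\mu(\xi)=2$ and $\limsup\CC(n)/n<5/3$. Then some suffix of $\uu$ is a morphic image of $\mathbf m$, and
$$\limsup_{n\to\infty}\frac{\CC(n)}n=\frac{21+5\sqrt2}{17}\,.$$
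\end{thm}

\begin{coro}\label{two}
The constant $c_+(b)$ equals either $(21+5\sqrt2)/17$ or $5/3$.
\end{coro}

We will pass from one frame to the next and show that, in the end, only one sequence of transitions is possible. Fix $\gamma<2/3$ such that $\delta(m)\leq\gamma m$ for large $m$. In particular, $s(m)=1$ infinitely often.

We consider only frames with $n$ large. We write $A\lesssim B$ if $A\leq B+o(d)$, uniformly as $n\to\infty$. We write $A\prec B$ if $A\leq B-\varepsilon d$ with $\varepsilon>0$ depending only on $\gamma$. Now $\kappa$ can be arbitrarily close to $1$. Since $D=d+(\kappa-1)(n+d)+C$ and $n\leq5D$, Claim~\ref{ineq} becomes
\begin{align}
h+y+(k-1)x&\lesssim d, & g&\lesssim d+y &&\text{(type II)},\label{II}\\
g+(k-1)y&\lesssim d, & h&\lesssim d+(k-1)y &&\text{(type I)},\label{I}\\
(l-1)x&\lesssim d+h, & h+y&\lesssim d+(l-1)x &&\text{(type I, $k=1$)}.\label{I1}
\end{align}
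In every case it follows that
\begin{equation}\label{all}
x\lesssim2d,\qquad y\lesssim2d,\qquad x+y\lesssim3d+h .
\end{equation}

Call a right special factor a {\em side word} if it is a suffix of only finitely many right special factors. As $s(m)=1$ infinitely often, exactly one right special factor of each length is not a side word, and long right special factors have exactly two right extensions. So, for large $m$, the number of side words of length $m$ is $s(m)-1=\delta(m)-\delta(m-1)$.

The right special factors having a frame $w$ as a proper suffix form two {\em branches}, according to whether this suffix is preceded by the last letter of $X$ or of $Y$. At least one branch is infinite, because $(X_i)$ is aperiodic. The other is then finite, possibly empty. Let $Z\in\{X,Y\}$ correspond to the finite branch, let $V$ be the other return word, and put $z=|Z|$, $v=|V|$. From now on, $N$ denotes the number of words in the finite branch.

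Let $m_0\geq n$ be the least integer such that all side words longer than $m_0$ end with $w$. The frame is {\em good} if
\begin{enumerate}
\item[(G1)] for $m\geq m_0$, exactly $\delta(m)-d$ side words of length at most $m$ end with $w$;
\item[(G2)] either $m_0=n$ or $\gamma m_0<d+\min\{x,y\}$.
\end{enumerate}
Principal frames are good, with $m_0=n$. Given a frame $w$, let $m_1>n$ be the least integer with $s(m_1)=1$, and let $w^*$ be the principal frame attached to $m_1$. Its parameters carry a star.

\begin{lem}\label{key}
Let $w$ be good and $N\geq\min\{x,y\}$. Then $d+N\leq d^*\prec2(n-d)$. In particular,
\begin{equation}\label{cost}
N\prec2n-3d=2(x+y)-3d-2f .
\end{equation}
Moreover, let $S$ belong to the finite branch.
\begin{enumerate}
\item[(a)] If both right extensions of $S$ are recurrent, then $f^*\geq|S|-n$.
\item[(b)] A non-recurrent right extension of $S$ occurs only at positions less than $t^*$.
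\end{enumerate}
\end{lem}

\begin{proof}
Every right special factor of length at least $m_1$ lies in the infinite branch. Thus $m_0<m_1$, all words of the finite branch are shorter than $m_1$, and $d^*=\delta(m_1)\geq d+N$.

If no word of the finite branch were longer than $m_0$, we would have $m_0>n$ and $d+N\leq\delta(m_0)\leq\gamma m_0$, contrary to (G2). So this branch contains words of all lengths in $(n,m_0]$. For each length in $(m_0,m_1)$ there is also a side word, and it ends with $w$. Hence $d+m_1-n-1\leq d^*\leq\gamma m_1$. This gives $d^*\leq\frac{\gamma}{1-\gamma}(n-d+1)$, where $\frac\gamma{1-\gamma}<2$.

For (a), count the recurrent factors length by length. For every length up to $n^*$, the suffix of $w^*$ has two recurrent right extensions. So do the $|S|-n$ suffixes of $S$ in the finite branch. Lemma~\ref{principal} therefore gives $x^*+y^*\geq n^*+|S|-n$. Part (b) follows from the last statement of the same lemma.
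\end{proof}

Consider the maximal runs of $Z$ in the sequence $(X_i)$. The frame is {\em regular} if all runs preceded by $V$ have the same length $r$.

\begin{lem}\label{irregular}
A good frame which is not regular satisfies $3d+2f\prec x+y$ and $f^*\geq t^*$.
\end{lem}

\begin{proof}
If runs of lengths $r<r'$ are preceded by $V$, then $VZ^rw$ is right special. So $N\geq x+y$, and~\eqref{cost} gives the first inequality. If two run lengths appear infinitely often, then $f^*\geq x+y\geq d^*/2$ by Lemma~\ref{key}, as required.

Otherwise almost all runs have one length $r$, since runs are bounded by the finiteness of the branch. Take a run of length $r'\neq r$ preceded by $V$. It begins at a position at least $t+h+v$. Let $a$ and $a'$ be the last letters of $Z$ and $V$.

If $r'>r$, then a non-recurrent right extension of $aZ^{r-1}w$ starts at the last letter of the first $Z$ of this run. Thus $t^*\geq t+h+v+z$. If $r'<r$, the word $a'Z^{r'}w$ gives in the same way $t^*\geq t+h+v$, and $Z^{r-1}w$ gives $f^*\geq z$. In both cases,
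$$t+h+x+y\leq d^*\prec2(x+y-f-d).$$
Hence $3d+h\prec x+y$, contrary to~\eqref{all}.
\end{proof}

For a regular frame, let $i\geq0$ be the length of the initial run of $Z$. The word $w'=Vw$ is again a frame. Its return words are $V$ and $VZ^r$, and
$$P'=PZ^i,\qquad n'=n+v,\qquad f'=f+(r-1)z .$$
The next table gives the remaining data in five cases. The finite branch of $w$ consists of the suffixes longer than $w$ of the word in the last column. This is seen by comparing the prefixes $PX_1\ldots X_j$ followed by $Z$ with those followed by $V$.
$$
\begin{array}{c|l|c|c|c|c}
&\text{case}&(X',Y')&h'&t'-t&\text{branch}\\ \hline
1&Z=X,\ i<r&(YX^r,Y)&h+ix&0&X^{r-1}w\\
2&Z=Y,\ i=0&(X,XY^r)&h&0&Y^{r-1}w\\
3&Z=Y,\ i=r&(XY^r,X)&h+ry&0&Y^{r-1}w\\
4&Z=X,\ i=r=1&(YX,Y)&x&h&Hw\\
5&Z=Y,\ i=1,\ r=2&(XYY,X)&y&h&HYw
\end{array}
$$
In every row, $d'=d+N$. In rows 1--3 we say that $w$ makes the {\em move} (O) if $r=1$, and (R) if $r\geq2$. Rows 4 and 5 are the moves (T) and (E). A move (O) keeps $d$ and increases $n$, so by~\eqref{all} only finitely many such moves can follow one another.

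\begin{lem}\label{moves}
Let $w$ be good and regular. Assume that it is of type I or that $d\prec x+y$. Then $w$ falls under one of the five rows, $w'$ is good, and $d'\leq7d$.
\end{lem}

\begin{proof}
If $Z=X$, then $i\leq1$ by~\eqref{II}, so row 1 or 4 applies. Let $Z=Y$ and $0<i\neq r$. Then $w$ is of type I with $k=i$. The words $Y^{\max\{k,r\}-1}w$ and $HY^{\min\{k,r\}}w$ are right special, so $N\geq h+(\max\{k,r\}-1)y$. On the other hand, \eqref{I} gives $2(x+y)-3d\lesssim h+(3-k)y$. By~\eqref{cost}, $\max\{k,r\}+k<4$. Thus $k=1$ and $r=2$, which is row 5.

A word of the infinite branch occurs twice, so it either ends with $Vw$ or is a suffix of $Vw$. In the latter case it is not a side word. Since $d'=d+N$, condition (G1) passes to $w'$.

Further, $m_0'\leq\max\{n',m_0,n+N\}$ and $\min\{x',y'\}=v$. For (G2) it is therefore enough to show that $2(n+N)\lesssim3(d+N+v)$ when $N>0$. For (R) and (E) we have $N\geq z$, so $2n\leq2z+2v\lesssim2d+N+2v$. For (T), inequalities~\eqref{II} give $2n\leq2(g+h+y)\lesssim3d+h+3y$, as needed. Finally, $N\leq6d$ by~\eqref{II}, \eqref{all}, and~\eqref{cost}.
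\end{proof}

Call a frame {\em wide} if it is good and $2d\prec x+y$. The constant in this definition is fixed small enough for the conclusions of Lemmas~\ref{irregular} and~\ref{wide}, neither of which assumes wideness.

\begin{lem}\label{wide}
Let $w$ be a good frame.
\begin{enumerate}
\item If $w$ is principal and $f\geq t$, then $w$ is wide.
\item Let $w$ be as in Lemma~\ref{moves} and make the move {\rm(R)}. If $f\geq t$ or $f^*<t^*$, then $w'$ is wide.
\item If $w$ makes the move {\rm(E)}, then $2d+2f\prec x+y$ and $l=2$. The frame $w'$ makes the move {\rm(O)}, and the resulting frame $w''$ is wide.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $x+y=n+f\geq d/\gamma+d/2$.

(2) Here $x'+y'-2d'=2(x+y-d)-N-z$. If $f\geq t$, then $N\prec2(x+y)-4d$ by~\eqref{cost}, and we conclude using $z\lesssim2d$. If $f^*<t^*$, then Lemma~\ref{key} gives $N+z\leq2N\leq2f^*<d^*\prec2(x+y-d)$.

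(3) Inequality~\eqref{cost} reads
\begin{equation}\label{E}
3d+2f\prec2g+h+y .
\end{equation}
As $g\lesssim d$, we get $2d+2f\prec x+y$ and $d\prec h+y$. The latter excludes $l=1$ by~\eqref{I1}. If $l\geq3$, then $2g+h\lesssim d$ by~\eqref{I1}, which contradicts~\eqref{E}. So $l=2$ and $y\lesssim d+g$. Now~\eqref{E} gives $2d\prec3g+h$.

The frame $w'$ is good and of type I. Since $n'\leq2x+y$ and $d'=d+h+y\gtrsim x+y$, we have $2n'-3d'\lesssim x=\min\{x',y'\}$. By Lemma~\ref{key}, $N'<\min\{x',y'\}$. For a frame of type I this leaves only the move (O). Then $x''+y''-2d''\geq3x+2y-2d'=3g+h-2d$, so $w''$ is wide.
\end{proof}

\begin{lem}\label{exist}
There are arbitrarily long wide frames. A wide frame makes neither of the moves {\rm(O)} and {\rm(T)}.
\end{lem}

\begin{proof}
Start from a long principal frame and apply moves (O) as long as possible. They preserve $m_0=n$, and hence $d\leq\gamma n$. If we reach a frame which is not regular or makes (R) or (E), then one of $w$, $w'$, $w^*$ is wide by Lemmas~\ref{irregular} and~\ref{wide}.

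Suppose we reach (T). Then $d+h\leq\delta(n+h)\leq\gamma(n+h)$. Together with $h\lesssim d$, this gives $d'=d+h\prec x+y=h'+y'$. Moves (O) keep $d$ and do not decrease $h+y$. By~\eqref{II}, all frames reached from $w'$ by such moves are of type I. The last of them cannot make (T), and we conclude as before.

Now let $w$ be wide. A move (O) would produce a return word of length $x+y$ with the same $d$, contrary to~\eqref{all}. Suppose $w$ makes (T). Then $d\prec g$ by~\eqref{II}. Hence $w'$ has the two properties
\begin{equation}\label{trap}
d\prec h\qquad\text{and}\qquad g\geq y .
\end{equation}
By~\eqref{II} and~\eqref{I}, any frame with $d\prec h$ is of type I with $k\geq2$, and so $g+y\lesssim d$. A move (O) from such a frame belongs to row 1 with $i=0$, and thus preserves~\eqref{trap}.

We therefore reach a good frame which satisfies~\eqref{trap} and does not make (O). Let the symbols now refer to it. We have $2y\lesssim d$, so $x+2y\lesssim3d$. The frame is regular by Lemma~\ref{irregular}, and~\eqref{cost} excludes (R) with $Z=X$. Only row 3 with $r=k$ remains, where $N=(k-1)y\lesssim d$. As $h'-d'=h+y-d$, we have $d'\prec h'$. Hence $g'+y'\lesssim d'$, that is, $g+x\lesssim d+N$. It follows that
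$$2(x+y)-3d\leq2(x+g)-3d\lesssim2N-d\lesssim N,$$
contrary to~\eqref{cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We build a sequence of wide frames, starting from a long one. If $f<t$ and $f^*\geq t^*$, we pass from $w$ to $w^*$. Otherwise $w$ is regular by Lemma~\ref{irregular}, because $f\geq t$ implies $x+y\lesssim4d\leq3d+2f$. By Lemma~\ref{exist}, it makes (R) or (E), and we pass to $w'$ or $w''$, respectively. The new frame is wide by Lemma~\ref{wide}.

The condition $f\geq t$ persists. This is clear for (R). For (E), it gives $3d\prec x+y$, so $h\lesssim d\prec y$, and $f$ grows more than $t$. Thus we pass to $w^*$ at most once. Dropping the beginning of the sequence, we may assume that all steps are (R) or (E).

After any step we have $|x-y|\lesssim d+f$. Indeed, after (R) the difference is $rz\leq2N$. After (E) it is at most $x+2y\lesssim d+h+2y$. If a frame with this property makes (R), then
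$$x'+y'-2d'-2f'\leq2(v-z-d-f)\lesssim0 .$$
By Lemma~\ref{wide}(3), the next step is (R) again, and so are all later ones.

Suppose this happens. Then $t$ is constant and $f=d-o(d)$, so~\eqref{cost} gives $5d\prec z+2v$. By~\eqref{all}, we get $d\prec z$ and $d\prec v$ in all sufficiently late frames. But the next frame has a return word of length $v\lesssim2d\leq d+z\leq d'$, a contradiction.

Hence all steps after the first are (E), and they start from frames of type I. Since $l=2$, the intermediate move (O) would produce a frame of type II if it belonged to row 1. So it belongs to row 3, and
\begin{gather*}
X''=XYYX,\qquad Y''=XYY,\qquad P''=PYX,\\
h''=x+y,\qquad t''=t+h,\qquad f''=f+y .
\end{gather*}
Iterating, we see that $\uu$ is $P$ followed by the image of $\mathbf m$ under $0\mapsto X$, $1\mapsto Y$.

After $j$ steps, the vector $(x,y,h,t,f)$ is asymptotic to a constant multiple of
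$$(2+\sqrt2)^j\,\bigl(2,\ \sqrt2,\ 1,\ \sqrt2-1,\ 2-\sqrt2\bigr).$$
In these units $d=1$ and $n=2\sqrt2$, so the intervals $(n,n+h+y]$ are eventually disjoint. By the table and (G1), $\delta$ grows with slope $1$ from $d$ to $d+h+y$ on each of them and is constant elsewhere. Therefore
$$\limsup_{m\to\infty}\frac{\CC(m)}m=1+\lim\frac{d+h+y}{n+h+y}=1+\frac{2+\sqrt2}{1+3\sqrt2}=\frac{21+5\sqrt2}{17}\,.$$
\end{proof}

Corollary~\ref{two} follows from Theorem~\ref{upper} and the bound $c_+(b)\leq5/3$. Euler's continued fraction for $\mathrm e$ shows that $\mu(\mathrm e)=2$, and we obtain the announced application.

\begin{coro}
In every base, the expansion of $\mathrm e$, and that of any irrational number with bounded partial quotients, satisfies
$$\liminf_{n\to\infty}\frac{\CC(n)}n\geq\frac54\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\CC(n)}n\geq\frac{21+5\sqrt2}{17}\,.$$
\end{coro}

\section{Open problems}

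By Theorem~\ref{upper}, the value of $c_+(b)$ depends on one explicit family of numbers. We have not been able to compute their irrationality exponents.

\medskip
{\bf Problem 1}: Does the number with expansion $\mathbf m$ in base $b$ have irrationality exponent $2$? Does any irrational number whose expansion ends with a morphic image of $\mathbf m$?

\medskip
Theorem~\ref{lower} improves on the Morse-Hedlund bound only for $\mu<2.246\ldots$ The least irrationality exponent of a number with a Sturmian expansion is $\frac53+\frac{4\sqrt{10}}{15}=2.5099\ldots$, see~\cite{BuKi2}.

\medskip
{\bf Problem 2}: For $\mu$ between $2$ and this value, find the infimum of $\liminf\CC(n)/n$ over the numbers with irrationality exponent $\mu$.

\medskip
The construction in Theorem~\ref{sharp} gives exponent $2$, but it does not bound the partial quotients. This suggests the last question.

\medskip
{\bf Problem 3}: Can a number with bounded partial quotients satisfy $\liminf\CC(n)/n<3/2$?

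\begin{thebibliography}{99}
\bibitem{Ad} B. Adamczewski, On the expansion of some exponential periods in an integer base, Math. Ann. 346 (2010) 107--116.
\bibitem{AdBu} B. Adamczewski, Y. Bugeaud, On the complexity of algebraic numbers I. Expansions in integer bases, Ann. of Math. 165 (2007) 547--565.
\bibitem{BaPeSt} L\!'. Balkov\'a, E. Pelantov\'a, \v S. Starosta, On Brlek-Reutenauer conjecture, arXiv:1101.5083 (2011).
\bibitem{Bu} Y. Bugeaud, On the rational approximation to the Thue-Morse-Mahler numbers, Ann. Inst. Fourier 61 (2011) 2065--2076.
\bibitem{BuKaKi} Y. Bugeaud, H. Kaneko, D. H. Kim, On the irrationality exponent of real numbers with low complexity expansion, preprint (2025).
\bibitem{BuKi1} Y. Bugeaud, D. H. Kim, On the $b$-ary expansions of $\log(1+\frac1a)$ and $\mathrm e$, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017) 931--947.
\bibitem{BuKi2} Y. Bugeaud, D. H. Kim, A new complexity function, repetitions in Sturmian words, and irrationality exponents of Sturmian numbers, Trans. Amer. Math. Soc. 371 (2019) 3281--3308.
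\bibitem{BuKi3} Y. Bugeaud, D. H. Kim, On the $b$-ary expansion of a real number whose irrationality exponent is close to 2, preprint (2025).
\bibitem{CrPa} D. Creutz, R. Pavlov, On minimal subshifts of linear word complexity with slope less than 3/2, arXiv:2308.14901 (2023).
\bibitem{Du} F. Durand, A characterization of substitutive sequences using return words, Discrete Math. 179 (1998) 89--101.
\bibitem{FeMa} S. Ferenczi, C. Mauduit, Transcendence of numbers with a low complexity expansion, J. Number Theory 67 (1997) 146--161.
\bibitem{KiKw} D. H. Kim, S. Kwon, On the number of palindromic factors of low complexity words, arXiv:2609.16596 (2026).
\bibitem{MoHe} M. Morse, G. A. Hedlund, Symbolic dynamics, Amer. J. Math. 60 (1938) 815--866.
\bibitem{Sh} J. Shallit, Simple continued fractions for some irrational numbers, J. Number Theory 11 (1979) 209--217.
\bibitem{We} B. Weiss, Almost no points on a Cantor set are very well approximable, Proc. R. Soc. Lond. A 457 (2001) 949--952.
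\end{thebibliography}
\end{document}
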